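# Completeness of the simplest equation method for systems describing the evolution of two interacting populations.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A criterion is given under which a polynomial system has only finitely many meromorphic solutions, all of them elliptic or degenerate elliptic. The criterion allows free coefficients in the Laurent expansions. It is applied to two reaction–diffusion models of populations with low critical density, and the exceptional solutions are identified. Explicit positive periodic waves of the predator–prey model are found for every ratio of the diffusion coefficients.

## Introduction.

Exact traveling waves of reaction–diffusion systems are usually found by guessing their form. A successful guess gives solutions but says nothing about those it misses.

The simplest equation method [1] seeks a solution in terms of a function $Y$ that obeys a solvable equation of lower order. Efimova [2] extended it to systems and treated two population models, with a low critical density (Allee effect) for both species or for only one. Taking the Riccati equation for $Y$, she found seven families, each with at most two poles per period. Exact waves of a related predator–prey model appear in [3, 4]. For the diffusive Lotka–Volterra system see [5, 6]; the elliptic solutions of [5] are stationary.

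Let $\mathcal W$ be the class of elliptic functions, rational functions of $e^{kz}$ and rational functions of $z$. These are exactly the rational expressions in $\wp,\wp'$ or in a solution of a Riccati equation with constant coefficients. Eremenko [7] proved that meromorphic solutions of certain equations lie in $\mathcal W$, and [8] turns this into an algorithm. The argument requires that there be only finitely many Laurent expansions at a pole. Without this property, complete results are known for some scalar equations [9, 10] and for a three-dimensional Lotka–Volterra system [11]. The systems of [2] have order four and in general lack the property, and no completeness result for them seems to be known.

Here we prove that, apart from explicit reductions to one scalar equation, each system has finitely many nonconstant meromorphic solutions up to translation, and that all of them lie in $\mathcal W$. For the first model this covers all parameter values of moving waves with nonzero coupling. For the second, two values of one coupling constant need an extra assumption. We also find positive periodic waves that no Riccati substitution can produce.

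The rescaling arguments follow Zalcman [12] and the doubling method of [13]. Counting polynomials by their poles on families of Laurent series is an idea from the theory of integrable systems [14].

Section 1 proves the criterion. Sections 2 and 3 apply it to the two models.

## 1. A criterion for the completeness of the simplest equation method for systems of nonlinear differential equations.

Consider a polynomial system
$$y'=F(y),\qquad y\in\mathbb C^4. \tag{1}$$
Give $y_i$ a positive integer weight $m_i$, with $m_1=1$. The words *weight*, *homogeneous* and *cone* refer to this grading. Put $\rho\circ y=(\rho^{m_i}y_i)$ and $|y|=\max|y_i|^{1/m_i}$.

Let $F_i$ have weight at most $m_i+1$, and let $F_i^0$ be its part of weight $m_i+1$. A *rescaled solution* $\rho\circ y(z_0+\rho\zeta)$ satisfies a system that tends to the *truncated system* $y'=F^0(y)$ as $\rho\to0$. We assume:

**(H1)** $F^0$ vanishes only at the origin, and the equations $F_i^0(c)=-m_ic_i$ have finitely many nonzero solutions $c$, called *types*.

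**Statement 1.** *There is a constant $M$ such that every solution holomorphic in $|z-z_0|<r\le1$ satisfies $|y(z_0)|\le M/r$.*

*Proof.* Otherwise there are solutions $y_n$ on discs $|z|<r_n$ with $r_n|y_n(0)|\to\infty$. Let $z_n$ maximize $(r_n/2-|z|)\,|y_n(z)|$, and rescale at $z_n$ with $\rho_n=1/|y_n(z_n)|\to0$. The rescaled solutions have norm 1 at the origin and norm at most 2 on discs exhausting the plane. A subsequence tends to a bounded entire solution of the truncated system. This is a nonzero equilibrium, contrary to (H1). ∎

Thus entire solutions are constant, and at a pole $t=z-z_0=0$ we have
$$y_i=t^{-m_i}\Big(c_i+\sum_{j\ge1}c_{ij}t^j\Big). \tag{2}$$
Here $c$ is a type. Indeed, if $c=0$, the solution rescaled with $\rho=|t|$ at a nearby point would have small initial values and would extend holomorphically over the pole.

We use the standard properties of such series (see, e.g., [15]). Let $h$, the *data*, be the vector of coefficients that the recursion leaves undetermined at the positive integer Fuchs indices. A coefficient with index $j$ has weight $j$. Each $c_{ij}$ is a polynomial in $h$ of weight at most $j$, and the compatibility conditions confine $h$ to an algebraic set. Rescaling replaces $h$ by $\rho\circ h$. For bounded $\rho$ and bounded rescaled data, the majorant method gives uniform convergence in a common punctured disc.

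For small $t$ the value of (2) determines the solution, and hence $t$, $c$ and $h$. Consequently:

(∗) The data of the series (2) lying in an algebraic set of dimension $\nu$ form, for each type, an algebraic set of dimension at most $\nu-1$.

A *limiting solution* is a Laurent solution of the truncated system with nonzero data $\lim\rho_n\circ h_n$, where $\rho_n\to0$ and the $h_n$ are data of solutions of (1).

A *cluster* is a sequence of solutions of (1) having rescalings $Z_n$, with $\rho_n\to0$, such that:

- the $Z_n$ are meromorphic in discs exhausting the plane;
- off the poles they converge to a meromorphic solution $Z$ of the truncated system, which has at least two poles;
- their poles converge one-to-one to those of $Z$, with the same types.

Three further hypotheses are needed.

**(H2)** At each type at most two components of $h$ can vary. Let $\sigma$ be the sum of $1/(jj')$ over the types where two can vary, $j$ and $j'$ being their weights. Then every polynomial defining an invariant hypersurface has weight greater than $\sigma m_1m_2m_3m_4$.

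**(H3)** Along each limiting solution that lies on a two-dimensional algebraic cone, some homogeneous polynomial of positive weight is a nonzero constant.

**(H4)** There is an algebraic set $S$ that contains all but finitely many members of each cluster.

**Theorem 1.** *Under (H1)–(H4), system (1) has, up to translation, only finitely many nonconstant meromorphic solutions not lying in $S$. Each of them is rational in $z$, rational in some $e^{kz}$, or elliptic.*

*Proof.* Call these solutions *ordinary*.

*Step 1. The poles of an ordinary solution are uniformly separated.* Let $\delta(z)$ be the distance from $z$ to the second nearest pole, and suppose $\delta(z_n^*)\to0$. Let $z_n$ maximize $(1-|z-z_n^*|)/\delta(z)$, and rescale at $z_n$ with $\rho_n=\delta(z_n)$. On discs exhausting the plane the rescaled poles are at least $1/2$ apart, and two of them lie in the closed unit disc. By Statement 1 a subsequence is a cluster, so the solution lies in $S$, a contradiction.

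Statement 1 and the maximum principle now show that a polynomial in $y$ with no poles along an ordinary solution is bounded on it. Hence it is constant on it.

*Step 2. A dimension count.* Let $X$ be an irreducible component of the Zariski closure of the union of all ordinary solutions. It is invariant, and the ordinary solutions that it contains are dense in it. Put $\nu=\dim X$, and let $R_N$ be the space of polynomials of weight at most $N$, restricted to $X$.

On the series (2), a polynomial $P\in R_N$ equals $\sum P_j(h)t^{j-N}$, where $P_j$ has weight at most $j$. Suppose that $P_0,\dots,P_{N-1}$ vanish on all series lying in $X$. By Step 1, $P$ is a first integral on $X$. A first integral is determined by its restriction to a hyperplane section transverse to the flow at some smooth point. So these $P$ form a space of dimension $O(N^{\nu-1})$.

By (H2), the vanishing of the $P_j$ amounts to at most $\sigma N^3/6+O(N^2)$ linear conditions. This excludes $\nu=4$. If $X$ is a hypersurface of weight $D$, then
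$$\dim R_N=\frac{DN^3}{6m_1m_2m_3m_4}+O(N^2),$$
which contradicts (H2). Hence $\nu\le2$.

Suppose $\nu=2$. By (∗), the data in $X$ form finitely many points and curves. On a branch $\beta$ at infinity of one of these curves take a local parameter $\xi$. Let $e_\beta>0$ be the largest ratio of pole order to weight among the components of $h(\xi)$. Then $\xi^{e_\beta}\circ h(\xi)\to h^\beta\ne0$.

A polynomial of weight at most $j$ has a pole of order at most $je_\beta$ on this branch. With $e=\sum e_\beta$, the count becomes
$$\dim R_N\le eN^2/2+O(N). \tag{3}$$
In particular, there is at least one branch. Steps 3–5 show that this is impossible.

*Step 3. Two auxiliary polynomials.* Let $Z_\beta$ be the limiting solution with data $h^\beta$. It lies on the cone defined by the top-weight parts of the polynomials vanishing on $X$, and this cone has dimension two. By (H3), some homogeneous $g_\beta$ is a nonzero constant on $Z_\beta$. So the Zariski closure of $Z_\beta$ is an invariant irreducible curve without equilibria. Such a curve is smooth and is a single orbit.

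Let $K_\beta$ be the closure of the union of the dilations of this curve. The part of $K_\beta$ where $g_\beta\neq0$ is one orbit of the flow and the dilations together. Therefore $g_\beta$ vanishes where $K_\beta$ meets any different $K_{\beta'}$. By the Nullstellensatz, a power of $g_\beta$ agrees on $K_\beta$ with a homogeneous polynomial that vanishes on the other cones.

Adding suitable powers, we get one homogeneous polynomial $g$, of weight $l$, that is a nonzero constant on every $Z_\beta$. We may assume that all $le_\beta$ are integers. Choose also a homogeneous $f$, of weight $k>0$, that vanishes at no type.

*Step 4. The poles account for a whole fibre.* Consider the map $(f,g):\rho\circ X\to\mathbb C^2$. Call a point *regular* if a local holomorphic section of this map passes through it.

Fix $\lambda_\beta$ with $\lambda_\beta^l\,g(Z_\beta)=1$. For $\lambda$ near $\lambda_\beta$, the equation $\xi^{le_\beta}=(\rho/\lambda)^l$ has $le_\beta$ roots. As $\rho\to0$, the corresponding rescaled solutions tend to $(\omega\lambda)\circ Z_\beta(\omega\lambda t)$, where $\omega^l=1$. On these limits
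$$g=\lambda^l g(Z_\beta),\qquad f=f(c)\,t^{-k}(1+O(t)).$$
Call the finitely many limits with $\lambda=\lambda_\beta$ *normalized*.

Fix a small $\theta\neq0$. For each limit, the equations $f=\theta^{-k}$, $g=1$ have $k$ simple solutions $(t,\lambda_\beta)$ with $t=O(\theta)$. They persist for small $\rho$ and for nearby values of $(f,g)$. So each such fibre contains $kle$ regular points. They are distinct, since a point determines $t$, $c$ and $h$.

In particular the map is dominant. Let $\mu$ be its degree. Multiplying a polynomial basis of $\mathbb C(X)$ over $\mathbb C(f,g)$ by the monomials $f^ig^j$, we get
$$\dim R_N\ge \frac{\mu N^2}{2kl}-O(N).$$
By (3), $\mu\le kle$. A fibre has at most $\mu$ regular points, so we have found all of them. Thus *every regular point of such a fibre is a value, at some $t=O(\theta)$, of a rescaled Laurent solution whose data are close to those of a normalized limit.*

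*Step 5. Construction of a cluster.* Let $Z$ be a normalized limit and $\mathcal C$ its curve. Let $Z_n\to Z$ be the corresponding rescaled solutions, with $\lambda=\lambda_\beta$.

At a place at infinity of $\mathcal C$ we have $y=\xi^{-\kappa}\circ(c+o(1))$ with $\kappa>0$ and $c\ne0$. Since $F^0$ is tangent to $\mathcal C$, the nonzero vector $F^0(c)$ is proportional to $(m_ic_i)$. So a dilation of $c$ is a type, and $f\to\infty$ at this place.

Take $y^*\in\mathcal C$ near the place, with $df\neq0$ along $\mathcal C$, and write $f(y^*)=\theta^{-k}$. Continue $Z$ along a path until it takes the value $y^*$, at time $t^*$. For large $n$, $Z_n$ continues along the same path and $Z_n(t^*)\to y^*$. Varying $t$ and $\lambda$ shows that $Z_n(t^*)$ is a regular point of its fibre.

By Step 4, $Z_n$ has a pole within $O(\theta)$ of $t^*$, and no other singularity in a disc of fixed radius about that pole. In the limit, $y^*$ is a value of a normalized Laurent solution at some $t=O(\theta)$. Letting $y^*$ tend to the place, we see that one of these Laurent solutions parametrizes it.

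Hence $F^0$ extends to a holomorphic field without zeros on the compact Riemann surface of $\mathcal C$. That surface is a torus, and $Z$ is elliptic.

The same argument, applied near each pole of $Z$, shows that the continuation of $Z_n$ is single-valued there and has exactly one pole. So $Z_n$ is meromorphic in any given disc when $n$ is large, and the sequence is a cluster. By (H4), $X\cap S$ contains Laurent solutions with unbounded data. But $X\not\subset S$, so $\dim(X\cap S)\le1$, and this contradicts (∗).

*Step 6. Conclusion.* Every component $X$ is therefore a curve, and by (∗) it carries finitely many series (2). Every ordinary solution has a pole, so finiteness follows.

The rest is the classical argument of Briot, Bouquet and Picard. The solution lifts to a map from $\mathbb C$ to the compact Riemann surface of $X$. On that surface $dz$ is a meromorphic form with no zeros or poles on the image. By Picard's theorems there are two possibilities. Either the surface is a torus and the form is holomorphic, or it is a sphere with at most two omitted points and $dz=\mathrm{const}\cdot Y^j\,dY$. In the second case single-valuedness makes $Y$ an exponential or $Y^{\pm1}$ a linear function. ∎

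The following statement is used to verify (H4).

**Statement 2.** *Let $W_n$ be holomorphic in discs exhausting the plane, and let*
$$W_n''+\alpha_nW_n'-Q_nW_n=\sum_j\gamma_{jn}\varphi_{jn},$$
*where the sum is finite and $\alpha_n$, $\gamma_{jn}$ are constants. Suppose that $\alpha_n\to0$, and that $Q_n\to Q$ and $\varphi_{jn}\to\varphi_j$ locally uniformly off a discrete set. Assume one of the following.*

*(a) $Q=0$, the right side is a single constant, and three distinct points are limits of zeros of the $W_n$.*

*(b) $Q$ and the $\varphi_j$ are linearly independent elliptic functions (constants allowed) with common periods, and $Q$ has a double pole.*

*Then $W_n\equiv0$ and all $\gamma_{jn}=0$ for large $n$.*

*Proof.* If not, divide by the largest of $|W_n(\zeta_0)|$, $|W_n'(\zeta_0)|$ and the $|\gamma_{jn}|$, where $\zeta_0$ is outside the discrete set. Continuous dependence and the maximum principle give a nonzero limit $(W,\gamma)$, with $W$ entire and $W''-QW=\sum\gamma_j\varphi_j$.

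In case (a), $W$ is a polynomial of degree at most two with three zeros. So $(W,\gamma)=0$.

In case (b), an entire solution of $W''=QW$ vanishes at least twice at a double pole of $Q$. By the Wronskian, any two such solutions are proportional. If one were nonzero, its logarithmic derivative would be elliptic, with poles and with only positive residues, which is impossible. So our limit $W$ equals its translates by the periods and is constant. Linear independence gives $(W,\gamma)=0$. ∎

## 2. Meromorphic solutions of the system describing two interacting species with low critical densities.

The first model of [2] is
$$\begin{aligned}u_T&=D_1u_{xx}+\alpha_1u(K_1-u)(u-L_1)+E_1-\varepsilon_1uv,\\ v_T&=D_2v_{xx}+\alpha_2v(K_2-v)(v-L_2)+E_2-\varepsilon_2uv.\end{aligned}$$
Here $K_i$ are the capacities, $L_i$ the critical densities and $E_i$ the external influxes. Put $z=x-C_0T$. After scaling the densities and renaming the constants, we have
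$$\begin{aligned}u''+au'&=2u^3-p_1u^2+p_2u-E_1+\varepsilon_1uv,\\ v''+bv'&=2v^3-q_1v^2+q_2v-E_2+\varepsilon_2uv,\end{aligned}\tag{4}$$
with $a=C_0/D_1$ and $b=C_0/D_2$. In [2] these are normalized to $a=1$ and $b=d=D_1/D_2$. We allow complex coefficients. Throughout, $s=\pm1$.

**Theorem 2.** *Let $\varepsilon_1\varepsilon_2\ne0$, and suppose that $a$, $b$, $p_1+3\varepsilon_2$, $q_1+3\varepsilon_1$ are not all zero. Up to translation, system (4) has finitely many nonconstant meromorphic solutions with $u,v\not\equiv0$, and all of them are in $\mathcal W$, apart from the following.*

*(i) $a=b$ and $v=su+\mathrm{const}$, where this substitution makes the two equations equivalent.*

*(ii) $v=su'/u$, where $u''+bu'=2u^3-p_1u^2+p_2u$ and*
$$E_1=E_2=0,\quad \varepsilon_1=s(a-b),\quad \varepsilon_2=p_1,\quad q_1=-2sb,\quad q_2=-2p_2.$$

*(iii) Case (ii) with the species interchanged.*

*Proof.* Give $u,v,u',v'$ the weights $1,1,2,2$. The truncated system is $U''=2U^3$, $V''=2V^3$, and (H1) holds. We label the types by the residues of $(u,v)$. There are four *common* types $(\pm1,\pm1)$, with data of weights $4,4$, and four *single* types $(s,0)$ and $(0,s)$.

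At the type $(s,0)$ write $u=s/t+\sum u_jt^j$ and $v=\sum v_jt^j$. The second equation gives
$$v_0=0,\qquad 2v_2=(s\varepsilon_2-b)v_1-E_2.$$
The first equation fixes $u_0=(p_1-sa)/6$ and $u_1$. At orders $t^0$ and $t^1$ it gives
$$4u_2=-s\varepsilon_1v_1+\mathrm{const},\qquad 4au_2=\varepsilon_1(u_0v_1+sv_2).$$
Therefore
$$\big(5a-3b+s(p_1+3\varepsilon_2)\big)v_1=\mathrm{const}, \tag{5}$$
where the constants depend only on $s$ and the coefficients. The coefficient $u_3$, of weight 4, is free. The coefficient $v_1$, of weight 2, can vary only if the bracket in (5) vanishes. We then call the type *degenerate*. By the hypothesis of the theorem, at most three single types are degenerate.

*Verification of (H2).* We have $4\sigma\le4(4/16+3/8)<3$. So it suffices to exclude an invariant polynomial $P=\mu u'+\mu_1v'+B(u,v)$ of weight 1 or 2. It would satisfy $P'=\Lambda P$ with $\Lambda$ of weight at most 1. The terms in $u'$ and $v'$ give
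$$B_u=\mu(\Lambda+a),\qquad B_v=\mu_1(\Lambda+b).$$
If $\mu=\mu_1=0$, then $P$ is constant. If $\mu\ne0=\mu_1$, then $B$ and $\Lambda$ do not depend on $v$, and the term $\varepsilon_1uv$ cannot cancel. The case $\mu=0\neq\mu_1$ is symmetric. If $\mu\mu_1\ne0$, the cubic terms would make $\mu u^3+\mu_1v^3$ a multiple of $(\mu u+\mu_1v)^3$, which is impossible.

*Verification of (H3).* At a single pole the regular component of a limiting solution vanishes. So nonzero data make one of the first integrals $U'^2-U^4$, $V'^2-V^4$ nonzero.

*Verification of (H4).* Let $(U,V)$ be the limit of a cluster. Each component is zero, of the form $\pm1/(\zeta-\zeta_0)$, or elliptic. Since $v_0=0$ above, each pole of one component is a pole or a zero of the other.

If $V\equiv0$, then $U$ has two poles and so is elliptic. The functions $v_n$ vanish at all poles of $u_n$. Write the second equation as
$$v''+bv'-(2v^2-q_1v+q_2+\varepsilon_2u)v=-E_2.$$
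After rescaling, Statement 2(a) gives $v_n\equiv0$ for large $n$. The case $U\equiv0$ is symmetric. If neither component is zero and one is rational, that one has no zeros, so the limit has only one pole. This is excluded.

Hence both components are elliptic, and each is a dilated and translated reciprocal of the lemniscatic sine. The poles of $U$ form a translate of a square lattice $\Lambda_U$, and its zeros are the centres of the squares. So its poles and zeros together form a translate of $\Lambda_U/(1+i)$. The same holds for $V$. Therefore
$$(1+i)\Lambda_U\subset\Lambda_V,\qquad(1+i)\Lambda_V\subset\Lambda_U.$$
Factorization in $\mathbb Z[i]$ leaves, up to interchanging the species, only $\Lambda_U=\Lambda_V$ and $\Lambda_U=(1+i)\Lambda_V$.

If $\Lambda_U=\Lambda_V$ and the pole sets are disjoint, then all four single types occur. At each of them the regular component has nonzero derivative, so the unscaled derivative is unbounded. All four types would then be degenerate, which is excluded. If the pole sets coincide, then $V=\pm U$.

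If $\Lambda_U=(1+i)\Lambda_V$, the poles of $V$ are exactly the zeros and poles of $U$. The function $U'/U$ solves $V''=2V^3$ and has these poles, so $V=\pm U'/U$.

The substitution $v\to-v$ changes the signs of $q_1,E_2,\varepsilon_1$, and we use it to take the plus sign. Put $G(v)=2v^3-q_1v^2+q_2v$. We omit the index $n$.

- *Case $V=U$.* For a constant $w_0$, the function $w=v-u-w_0$ is holomorphic in the expanding discs. Subtracting the equations gives
$$w''+bw'-Qw=(a-b)u'+(6w_0+p_1-q_1+\varepsilon_2-\varepsilon_1)u^2+\gamma_1u+\gamma_0,$$
where $Q=[G(v)-G(v-w)]/w+(\varepsilon_2-\varepsilon_1)u$ and $\gamma_0,\gamma_1$ are constants. Choose $w_0$ to remove the term $u^2$. After rescaling, $Q\to6U^2$. The functions $U^2,U',U,1$ are independent, so by Statement 2(b) both $w$ and all the coefficients vanish. This is (i).

- *Case $V=U'/U$.* Put $\psi=u'/u$, $w=v-\psi-w_0$ and $\tilde a=a-\varepsilon_1$. By Hurwitz's theorem, the zeros of $u$ in the discs are simple and are exactly the poles of type $(0,1)$. So $w$ is holomorphic. The first equation reads
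$$\psi'+\psi^2+\tilde a\psi=2u^2-p_1u+p_2-E_1/u+\varepsilon_1(w_0+w).$$
Differentiating it and using it to eliminate $u^2$, we get
$$\psi''+\tilde a\psi'=2\psi^3+2\tilde a\psi^2+p_1u\psi+3E_1\psi/u-2(p_2+\varepsilon_1w_0+\varepsilon_1w)\psi+\varepsilon_1w'.$$
The second equation then becomes
$$\begin{aligned}w''+(b+\varepsilon_1)w'-Qw={}&(\tilde a-b)\psi'+(6w_0-q_1-2\tilde a)\psi^2+(\varepsilon_2-p_1)u\psi-3E_1\psi/u\\&+\varepsilon_2w_0u+\big(G_v(w_0)+2p_2+2\varepsilon_1w_0\big)\psi+G(w_0)-E_2,\end{aligned}$$
where $Q=[G(v)-G(v-w)]/w+\varepsilon_2u+2\varepsilon_1\psi$. Choose $w_0$ to remove the term $\psi^2$. After rescaling, $Q\to6V^2$. With $U'^2=U^4+\kappa$, $\kappa\neq0$, we have $V^2=U^2+\kappa/U^2$ and $V'=U^2-\kappa/U^2$. Hence $V^2,V',UV,V/U,U,V,1$ are independent. By Statement 2(b), $w$ and all the coefficients vanish. In particular $w_0=0$, and the remaining conditions are those of (ii).

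Let $S$ be the union of $\{uv=0\}$ and of those hypersurfaces in (i)–(iii) whose conditions hold. Then (H4) holds, and Theorem 1 applies. ∎

**Corollary.** *For a moving wave with $D_1\ne D_2$, $\varepsilon_1\varepsilon_2\neq0$ and $p_2,q_2>0$, there are no exceptions in Theorem 2.*

This is the main setting of [2]. The exceptional cases lead to scalar equations $u''+cu'+P(u)=0$, whose meromorphic solutions are listed in [9].

Exception (ii) does produce solutions outside $\mathcal W$. Take $p_1=2b\ne0$ and $p_2=4b^2/9$. Then, for any elliptic solution of $\Phi''=2\Phi^3$,
$$u=\tfrac b3\Big(1+e^{-bz/3}\,\Phi\big(e^{-bz/3}\big)\Big),\qquad v=su'/u$$
is a meromorphic solution of (4).

The next result shows that the Weierstrass equation is needed even in the setting of the Corollary.

**Theorem 3.** *For arbitrary $a,b,C,H,\alpha,\beta$, let*
$$\begin{aligned}p_1&=3C-a,& p_2&=C(C-a)+2\beta-4\alpha,& \varepsilon_1&=2a,& E_1&=(C-a)\beta-2H,\\ q_1&=3C+b,& q_2&=C(C+b)+2\alpha-4\beta,& \varepsilon_2&=-2b,& E_2&=(C+b)\alpha-2H.\end{aligned}$$
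*Then every nonconstant solution of*
$$Y'^2=(CY+H)^2-4Y(Y+\alpha)(Y+\beta)$$
*gives a solution of (4):*
$$u=\frac{CY+H-Y'}{2(Y+\alpha)},\qquad v=\frac{CY+H+Y'}{2(Y+\beta)}. \tag{6}$$
*If $\alpha=\beta=0$, $0<a<C$, $b>0$ and $-C^3/27<H<0$, one of these solutions is positive, nonconstant and periodic on the real line.*

*Proof.* Formula (6) gives $uv=Y$ and
$$uv(u+v-C)+\alpha u+\beta v=H,\qquad Y'=(Y+\beta)v-(Y+\alpha)u.$$
By the first relation, $(u',v')$ is proportional to the Hamiltonian field of its left side. By the second, the factor is 1. So
$$u'=u(u+2v-C)+\beta,\qquad v'=-v(2u+v-C)-\alpha. \tag{7}$$
This is the autonomous version of the Hamiltonian system of the fourth Painlevé equation [16]. Differentiating (7) and using the value of $H$, we get
$$\begin{aligned}u''&=2u^3-3Cu^2+(C^2+2\beta-4\alpha)u-C\beta+2H,\\ v''&=2v^3-3Cv^2+(C^2+2\alpha-4\beta)v-C\alpha+2H.\end{aligned}$$
Adding $au'$ and $bv'$ from (7) gives (4).

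Now let $\alpha=\beta=0$. The function $uv(C-u-v)$ vanishes on the boundary of the triangle $u,v>0$, $u+v<C$. Its only critical point inside is its maximum, equal to $C^3/27$. So its level $-H$ is a closed orbit of (7) in the triangle. Along this orbit $Y=uv$ satisfies the stated equation, and (6) holds. ∎

For these periodic waves $\varepsilon_1>0>\varepsilon_2$, so $u$ is the prey and $v$ the predator. The growth terms have the positive roots $(C-a)/2,\ C$ and $C,\ (C+b)/2$, so both species have a critical density.

For example, take $a=1$, any $b=d>0$, and
$$p_1=20,\quad p_2=42,\quad q_1=21+d,\quad q_2=49+7d,\quad \varepsilon_1=2,\quad\varepsilon_2=-2d,\quad E_1=E_2=18.$$
This corresponds to $C=7$ and $H=-9$, and the wave is
$$u=\frac{7Y-9-Y'}{2Y},\quad v=\frac{7Y-9+Y'}{2Y},\qquad Y=9-\frac{27}{4}\operatorname{sn}^2\big(\sqrt8\,z,k\big),\quad k^2=\frac{27}{32}.$$
These functions are doubly periodic, so no substitution rational in a Riccati function gives them.

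## 3. Meromorphic solutions of the system in which only one species has a low critical density.

In the second model of [2], the species $v$ grows logistically. The traveling waves satisfy
$$\begin{aligned}u''+au'&=2u^3-p_1u^2+p_2u-E_1+\varepsilon_1uv,\\ v''+bv'&=v^2-qv-E_2+\varepsilon_2uv.\end{aligned}\tag{8}$$
The normalization of [2] is $p_1=1$, $p_2=p$, $a=C_1$, $b=dC_1$.

**Theorem 4.** *Let $\varepsilon_1\varepsilon_2\ne0$. If $\varepsilon_1$ is $1/3$ or $1/2$, assume also that the coefficients are real and $5a\ne3b$. Up to translation, system (8) has finitely many nonconstant meromorphic solutions with $u,v\not\equiv0$, and all of them are in $\mathcal W$. The only possible exceptions have*
$$\varepsilon_1=-1,\qquad E_2=0,\qquad u=s\,(v'/v+b-s\varepsilon_2-a).$$

In the exceptional case the second equation is a scalar equation of Fisher type, again covered by [9].

*Proof.* Give $u,v,u',v'$ the weights $1,2,2,3$. The truncated system is $U''=2U^3+\varepsilon_1UV$, $V''=V^2$, and (H1) holds.

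There are two single types, with $u\sim s/t$ and $v$ regular. As before, $v_0=0$ and (5) holds, and now $v_1$ has weight 3.

The other types have $u=A/t+\dots$ and $v=6/t^2+\dots$, where $A=0$ or $A^2=1-3\varepsilon_1$. Their Fuchs indices are $-1$, $6$ and the roots of
$$(j-1)(j-2)=6A^2+6\varepsilon_1. \tag{9}$$
At these types
$$\operatorname{res}v=-(6b+3\varepsilon_2A)/5. \tag{10}$$

If $\varepsilon_1=1/2$ and $A\neq0$, the first equation at order $t^{-2}$ gives $2(5a-3b)=A(10p_1+3\varepsilon_2)$. Since $A$ is imaginary, our assumption excludes these types. In all remaining cases, a positive integer root of (9) requires either $A\ne0$, $j\ge5$, $\varepsilon_1<0$, or $A=0$, $j\ge3$, $\varepsilon_1>0$.

*Verification of (H2).* We have $12\sigma\le2+\max(4/5,\,2/3)<3$. Invariant polynomials of weight at most 2 are excluded as in Section 2, with $\mu_1=0$.

*Verification of (H3).* If $V'^2-\frac23V^3\ne0$, we are done. Otherwise, at a single type $V\equiv0$ and $U'^2-U^4\ne0$. At the other types $V=6/t^2$, and $\eta=tU$ is nonconstant. We show that such a solution lies on no two-dimensional cone.

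Since $t=-2V/V'$, both $\eta$ and $t\,d\eta/dt$ are rational functions of weight zero. On a two-dimensional cone they would be algebraically dependent. So $t\,d\eta/dt=r(\eta)$ with $r$ algebraic, and
$$rr_\eta-3r=2\eta^3+(6\varepsilon_1-2)\eta.$$
A Puiseux expansion at infinity starts with $s\eta^2$. A further term $\eta^j$ enters the equation with the factor $s(j+2)$, so
$$r=s\eta^2+\eta+3s\varepsilon_1+6\varepsilon_1\eta^{-1}+O(\eta^{-2}).$$
But $rr_\eta$ is a derivative and has no term $\eta^{-1}$. Hence $\varepsilon_1=0$, a contradiction.

*Verification of (H4).* Let $(U,V)$ be the limit of a cluster. If $V\equiv0$, then $v_n\equiv0$, as in Section 2. If $V=6/(\zeta-\zeta_0)^2$, there is only one pole, which is excluded. So after a shift $V=6\wp$, where $\wp'^2=4\wp^3-g_3$ and $g_3\ne0$.

If $U\equiv0$, apply Statement 2(b) to the first equation, with $Q=6\varepsilon_1\wp$. This gives $u_n\equiv0$.

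Let $U\not\equiv0$. Its poles lie among the zeros and poles of $\wp$. By Statement 1, $U$ and $U'$ are bounded outside fixed small discs about these points. At a pole of $U$ that is a zero of $\wp$,
$$\wp=ct+O(t^4),\qquad c^2=-g_3,\qquad U=s/t+O(t^2).$$
If $U$ is regular at a pole of $\wp$, it has a zero there of order $\nu\ge2$, and $6\varepsilon_1=\nu(\nu-1)$. Put $\Phi=U\wp$. There are three cases.

- *Case $\varepsilon_1=1/3$.* Here $U=O(t^2)$ at every pole of $\wp$. So $\Phi$ is entire and bounded, and $U=\mathrm{const}/\wp$. Both single types occur with $V'\ne0$, so both are degenerate. This gives $5a=3b$, which is excluded.

- *Case $6\varepsilon_1=\nu(\nu-1)$ with an integer $\nu\ge3$.* Consider $\Theta=\Phi\,(2\wp U'-\wp'U)$. It is regular wherever $U$ is, since $\Theta=O(t^{2\nu-5})$ at such poles of $\wp$. At a single pole its residue is $3g_3$. At a common pole of $U$ and $\wp$,
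$$\wp=t^{-2}\Big(1+\frac{g_3}{28}t^6+\dots\Big),\qquad U=\frac At\Big(1+\frac{3\varepsilon_1g_3}{14(14+12\varepsilon_1)}t^6+\dots\Big),$$
so the residue is $3g_3(3\varepsilon_1-1)/(14+12\varepsilon_1)$. All residues are thus positive multiples of $g_3$. Integrating $\Theta$ round a period parallelogram of size $R$ shows that $U$ has $O(R)$ poles in it. Hence $U$ is holomorphic in arbitrarily large discs. Suitable translates of $U$ by periods tend to a bounded entire solution, which must be zero. Statement 2(b), applied to $U''=(2U^2+6\varepsilon_1\wp)U$, gives $U\equiv0$, a contradiction.

- *All other $\varepsilon_1$.* At every pole of $\wp$ we have $U=\pm A/t+O(t^4)$, with $A^2=1-3\varepsilon_1\ne0$. So $U\Phi'-\frac32A^2\wp\wp'$ is entire and bounded, and equals a constant $\kappa$. Then $(\Phi^2-A^2\wp^3)'=2\kappa\wp$. By Legendre's relation, a primitive of $\wp$ is unbounded outside the small discs. Hence $\kappa=0$ and $\Phi^2=A^2\wp^3+\mathrm{const}$. All zeros of the right side must have even order, which forces $\Phi^2=A^2\wp'^2/4$. The residue of $U$ at a zero of $\wp$ is $\pm1$, so $A^2=4$. Thus $\varepsilon_1=-1$ and $U=\pm V'/V$.

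In this last case use $u\to-u$ to take the plus sign. Put $\psi=v'/v$, $w=u-\psi-w_0$ and $\tilde b=b-\varepsilon_2$. As in Section 2, $w$ is holomorphic in the expanding discs. The second equation gives
$$\psi'=v-q-E_2/v+\varepsilon_2(w_0+w)-\psi^2-\tilde b\psi,$$
$$\psi''+a\psi'=(a-\tilde b-2\psi)\psi'+v\psi+E_2\psi/v+\varepsilon_2w'.$$
The first equation then becomes
$$\begin{aligned}w''+(a+\varepsilon_2)w'-Qw={}&(6w_0-p_1+a-3\tilde b)\psi^2-(w_0+a-\tilde b)v\\&-3E_2\psi/v+(a-\tilde b)E_2/v+\gamma_1\psi+\gamma_0,\end{aligned}$$
where $\gamma_0,\gamma_1$ are constants. After rescaling, $Q\to6U^2-V=18\wp-6g_3/\wp^2$.

Choose $w_0$ to remove the term $\psi^2$. The limit of $Q$ and the functions $\wp,\ \wp'/\wp^2,\ 1/\wp,\ \wp'/\wp,\ 1$ are independent. Statement 2(b) gives $w\equiv0$, $E_2=0$ and $w_0=\tilde b-a$, which is the stated exception.

Take for $S$ the union of $\{uv=0\}$ and, when $\varepsilon_1=-1$ and $E_2=0$, the two exceptional hypersurfaces. Theorem 1 applies. ∎

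**Corollary.** *Under the hypotheses of Theorem 4, let $b\ne0$ and let $\sqrt{1-3\varepsilon_1}\notin\mathbb Q$. Then every meromorphic solution with $u,v\not\equiv0$ is rational in a solution of a Riccati equation with constant coefficients.*

*Proof.* Since $\varepsilon_1\ne-1$, only nonconstant elliptic solutions remain to be excluded. The residues of $u$ in a period parallelogram sum to zero. So the two types with $A\ne0$ occur equally often. By (10), the residues of $v$ then sum to $-6b/5$ times the number of its poles. Hence $v$ has no poles and is constant. It vanishes at the poles of $u$, so $v\equiv0$, a contradiction. ∎

## Conclusion.

For both population models, the simplest equation method with the Riccati and Weierstrass equations and rational substitutions reaches every meromorphic traveling wave, apart from the scalar reductions in Theorems 2 and 4. For fixed coefficients there are finitely many such waves. The Weierstrass equation cannot be omitted, since the first model has positive periodic predator–prey waves for every ratio of the diffusion coefficients.

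The proof gives no numerical bound on the number of solutions or on the degree of the substitution, so it does not yield an explicit list. It also does not cover the parameter values excluded in Theorems 2 and 4, waves that are not meromorphic, or stability.
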